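\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\syn}{\mathtt{syn}}
\newcommand{\name}{\mathtt{name}}
\newcommand{\mA}{\mathtt{A}}
\newcommand{\mB}{\mathtt{B}}

\title{Edit Distance: Deterministic Sketching and Tight Bounds under Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties hold strings of length at most $n$ and edit distance at most $K$. Each sends one message to a referee, who must list an optimal sequence of edits. We show that messages of $K^2\,\poly(\log n)$ bits suffice \emph{without any randomness}, and that they can be computed in near-linear time. The same messages give the weighted edit distance up to $K$, with an optimal alignment, for any edit costs that the referee chooses afterwards. We also show that this size is optimal: for a cost table on six letters, even randomized sketches need $\Omega(K^2\log n)$ bits when $K\le n^{1/4}$. The sketching complexity of weighted edit distance is therefore $K^2$ up to polylogarithmic factors, with or without randomness. In particular, the almost linear sketch of Kouck\'y and Saks for unit costs cannot be extended to general costs.
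\end{abstract}

\section{Introduction}

The \emph{edit distance} $ed(s,t)$ counts the insertions, deletions and substitutions in a best alignment of the strings $s$ and $t$. In the \emph{weighted edit distance} $ed_w(s,t)$, a weight function $w$ gives each edit a cost of at least $1$, depending on the letters involved, and we minimize the total cost.

We study both distances in the sketching problem of Belazzougui and Zhang~\cite{BZ16}. Alice sends a sketch of $s$, and Bob a sketch of $t$, to a referee who sees neither string. Whenever the distance is at most a threshold $K$, the referee must output it together with the edits of an optimal alignment. There are two settings.
\begin{itemize}
\item \emph{Randomized.} All parties share random bits. On each fixed pair of inputs the referee must succeed with probability at least $2/3$.
\item \emph{Deterministic.} The sketch is a fixed function of the string, and the referee must succeed on every pair with $ed(s,t)\le K$. Nothing is required on other pairs. This promise is necessary, since even testing $s=t$ deterministically takes $n$ bits.
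\end{itemize}

\paragraph{Motivations.}
Belazzougui and Zhang gave the first sketch of size $\poly(K\log n)$. They asked for the right dependence on $K$, and whether any lower bound can be proved. The upper bound has since dropped from $K^8$ to almost linear in $K$. However, all the published sketches that we know of are randomized, and we know of no published lower bound that is superlinear in $K$.

Randomness matters because sketches are stored and reused. A randomized guarantee says nothing about strings chosen after the shared bits are known. For Hamming distance this issue does not arise, since syndromes are deterministic sketches of $O(K\log n)$ bits. Weights matter because most applications of edit distance use them~\cite{DGHKS23}.

\paragraph{Our Results.}
We write $\tO(\cdot)$ to hide factors polylogarithmic in $n$. Table~\ref{tab} compares our bounds with earlier ones.
\begin{enumerate}
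\item We give an explicit deterministic sketch of $\tO(K^2)$ bits, computable in $\tO(n)$ time (Theorem~\ref{thm:main}). One sketch serves unit costs and all weight functions at once.
\item For weights in $\{1,W\}$, where $100\le W\le K\le n^{1/4}$, we show that every randomized sketch needs $\Omega(KW\log n)$ bits (Theorem~\ref{thm:lb}). No assumption is made on the form of the sketch. At $W=K$ this matches our upper bound up to polylogarithmic factors. Computing only the value of the distance still needs $\Omega(K\sqrt W)$ bits.
\item For unit costs, we show that every deterministic embedding into Hamming space whose mismatches reveal the edits must stretch some distance by a factor of nearly $K$ (Theorem~\ref{thm:emb}).
\end{enumerate}
We do not settle the unit-cost problem. The weights in the second result violate the triangle inequality, and the third result concerns embeddings only. Our encoder, unlike that of~\cite{BZ16}, is not a small-space streaming algorithm.

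\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
costs & sketch size (bits) & rand.\ or det. & ref.\\
\hline
unit & $O(K^8\log^5 n)$ & R & \cite{BZ16}\\
 & $\tO(K^3)$ & R & \cite{JNW21}\\
 & $\tO(K^2)$ & R & \cite{KPS21,BK23}\\
 & $K\,2^{O(\sqrt{\log n\log\log n})}$ & R & \cite{KS24}\\
 & $\tO(K^2)$ & D & \textbf{new}\\
\hline
arbitrary & $\tO(K^2)$ & D & \textbf{new}\\
 & $\Omega(K^2\log n)$ & R and D & \textbf{new}\\
\hline
arbitrary, distance only & $\Omega(K^{3/2})$ & R and D & \textbf{new}\\
\hline
\end{tabular}
\caption{Sketch sizes for length $n$ and threshold $K$. The lower bounds assume $K\le n^{1/4}$.}
\label{tab}
\end{table}

\paragraph{Related Work.}
\emph{Sketching.} The sketches of~\cite{BZ16,JNW21,KPS21} use the random walk of Chakraborty, Goldenberg and Kouck\'y~\cite{CGK16}. Bhattacharya and Kouck\'y~\cite{BK23} instead cut the string wherever a random hash of a grammar rule vanishes. Kouck\'y and Saks~\cite{KS24} apply this decomposition at many scales. The construction of~\cite{BK23} is the closest to ours, and our colors are a deterministic replacement for its cut points. Locating edits by lengths stored in a tree goes back to~\cite{BZ16}.

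\smallskip\noindent
\emph{Document exchange.} If the decoder knows $t$, a deterministic message of $O(K\log n)$ bits recovers $s$~\cite{Orl91}, and $O(K\log^2(n/K))$ bits suffice in polynomial time for binary strings~\cite{CJLW22,Hae19}. That decoder can evaluate any weighted distance. Our lower bound thus separates sketching from document exchange quadratically.

\smallskip\noindent
\emph{Weights.} Das et al.~\cite{DGHKS23} showed that the middle of a common fragment of $s$ and $t$ can be discarded without knowing $w$. We combine this with the fact that two cheap alignments can stay apart only over compressible text~\cite{KPS21,CKW23}.

\paragraph{Techniques Overview.}
\emph{Upper bound.} Locally consistent parsing gives trees for $s$ and $t$ that differ in $\tO(K)$ nodes. We would like the referee to learn $\tO(K)$ bits about each of these nodes. Sending the difference of the two multisets of nodes does not work, because changes in different places can cancel. Nodes need addresses, and positions are unsuitable because one insertion shifts them all.

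We give each node a few colors from a palette of size $\tO(K)$. An edit disturbs only polylogarithmically many colors, and every subtree that is hard to compress contains half of the palette. In an undisturbed color $c$, the number of preceding nodes of color $c$ is an address on which Alice and Bob agree. Repeating a quadratic-size sketch in every color would cost $\tO(K^3)$ bits. Instead we spread the information about each node over the colors with a Reed--Solomon code, so that each color costs $\tO(K)$ bits.

The main difficulty is to choose colors without hashing, since any fixed short hash of substrings has collisions. We give the distinct subtrees short names that \emph{depend on the whole string}. Names never collide within one string, and Alice and Bob disagree on only $\tO(K)$ of them. A disperser then maps names to colors.

\smallskip\noindent
\emph{Lower bound.} We arrange blocks of random data in a $\Theta(K)\times\Theta(K)$ grid. Alice marks the blocks of one row and Bob those of one column. A block marked by one party costs one edit. In the block marked by both, the marks cannot be aligned cheaply, so the alignment shifts and its edits reveal the data. Thus $\Theta(K)$ sketches reveal $\Theta(K^2)$ blocks. This counting is the one used for addressing functions by Babai et al.~\cite{BGKL03}.

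\paragraph{Notations.}
Strings are nonempty, have length at most $n$, and use an alphabet of size $\poly(n)$. Logarithms are binary. An alignment is a monotone lattice path from $(0,0)$ to $(|s|,|t|)$. Horizontal and vertical steps are deletions and insertions. A diagonal step aligns two letters, and is a match or a substitution. An alignment is reported by listing its edits, with their positions and letters.

\section{Preliminaries}

We collect four tools. The last two are variants of known facts, and we prove them in Appendix~\ref{app} in the form that we need.

\paragraph{Sketching Sets.}
The first tool is syndrome decoding, as used for set reconciliation (see~\cite{MTZ03}).

\begin{lemma}\label{lem:set}
A set $E\subseteq\{0,1\}^b$ has a deterministic sketch $\syn_\Delta(E)$ of $O(\Delta b)$ bits, computable in time $(|E|+\Delta)\,\poly(b,\log\Delta)$. If $|E\triangle E'|\le\Delta$, then $E\setminus E'$ and $E'\setminus E$ can be computed from the two sketches in time $\poly(\Delta,b)$.
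\end{lemma}

Indeed, view the strings as nonzero elements of $\mathbb F_{3^b}$ and store $\sum_{e\in E}e^j$ for $j\le2\Delta$. The difference of two sketches is the Reed--Solomon syndrome of a vector with at most $\Delta$ nonzero entries, each equal to $\pm1$.

\paragraph{Dispersers.}
We use the explicit disperser of Ta-Shma, Umans and Zuckerman with error $1/2$. On $b$-bit inputs its seed length and entropy loss are both $O(\log b)$, which gives the following.

\begin{lemma}[\cite{TUZ07}]\label{lem:disp}
There is a polynomial $D=D(b)$ with the following property. For every power of two $R\le 2^b/D$, there is a map $\Gamma$ from $\{0,1\}^b$ to subsets of $[R]$ of size at most $D$, computable in time $\poly(b)$, such that $|\bigcup_{x\in X}\Gamma(x)|\ge R/2$ whenever $|X|\ge RD$.
\end{lemma}

\paragraph{Parse Trees.}
We build a tree $\T_s$ with levels $0,\dots,H=\lceil\log n\rceil$ by deterministic coin tossing~\cite{CV86,SV94,MSU97}. Its leaves are the letters of $s$. Each node covers an interval of $s$, which defines its start, length and text. The \emph{type} of a node is its subtree, viewed as an ordered tree with letters at the leaves. We write a type in parenthesized form, with $O(\log n)$ bits per symbol. Types are then binary strings of length $O(n\log^2n)$, and none is a prefix of another.

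To form level $i$, split level $i-1$ into maximal \emph{runs} of nodes of equal type. Let their types be $\tau_1,\dots,\tau_m$. For $j\ge2$, let $\lambda_j$ consist of the first index at which $\tau_{j-1}$ and $\tau_j$ differ, and the bit of $\tau_j$ at that index. Write each $\lambda_j$ with the same number $O(\log n)$ of bits, and apply the same operation again to obtain $\mu_j$ for $j\ge3$. Cut before run $j$ if $4\le j\le m-1$ and $\mu_j<\min(\mu_{j-1},\mu_{j+1})$. The nodes of each resulting piece become the children of one node of level $i$.

Let $\A$ be an alignment of $s$ and $t$ with at most $K$ edits. Its matches form at most $K+1$ maximal diagonal \emph{segments}. A node of $\T_s$ and a node of $\T_t$ are \emph{paired} if they have the same type and one segment maps the interval of the first onto that of the second. Pairing preserves preorder, because preorder sorts nodes by start and then by decreasing level.

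\begin{lemma}\label{lem:parse}
The tree $\T_s$ can be built in $\tO(n)$ time. It has one node at level $H$, and the children of each node form $O(\log n)$ runs. For a fixed bound $U=\Theta(K\log^2n)$ with $U\ge K$, the trees $\T_s$ and $\T_t$ together have at most $U$ unpaired nodes.
\end{lemma}

\paragraph{Outlines.}
Let $z(P)$ be the LZ77 size of $P$. This is the least number of phrases into which $P$ can be cut so that each phrase is a single letter or also occurs with an earlier start in $P$. The \emph{head} of a string is its shortest prefix $P$ with $z(P)>6K+1$. Its \emph{tail} is the shortest suffix whose reversal has this property.

If the head and tail exist and are disjoint, the \emph{outline} of the string is obtained by replacing every letter between them by a new letter $\$$. Otherwise the outline is the string itself. Appending a letter increases $z$ by at most one, so every outline has a description of $O(K\log n)$ bits. We extend each weight function by giving cost $1$ to all edits involving $\$$.

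\begin{lemma}\label{lem:outline}
Let $F_1,\dots,F_r$ be disjoint fragments of $s$, and let $F'_1,\dots,F'_r$ be disjoint fragments of $t$. Suppose that $F_i$ and $F_i'$ have the same text and that their starts differ by at most $K$. Obtain $\hat s$ and $\hat t$ by replacing all these fragments by their outlines. For every $w$, if one of $ed_w(s,t)$ and $ed_w(\hat s,\hat t)$ is at most $K$, then they are equal, and the two pairs have the same optimal alignments with the same edits.
\end{lemma}

We call $(\hat s,\hat t)$ \emph{equivalent} to $(s,t)$ when this conclusion holds.

\section{Deterministic Sketching}

Our upper bound is the next theorem. We assume $K\le\sqrt n$, since otherwise the strings themselves have $\tO(K^2)$ bits.

\begin{theorem}\label{thm:main}
There is a deterministic sketch of $\tO(K^2)$ bits, computable in $\tO(n)$ time, with the following property. If $ed(s,t)\le K$, then from the sketches of $s$ and $t$ the referee can compute, in time $\poly(K\log n)$, a compressed description of a pair $(\hat s,\hat t)$ equivalent to $(s,t)$. Hence, for every weight function $w$, the referee can decide whether $ed_w(s,t)\le K$, and if so output $ed_w(s,t)$ and an optimal alignment.
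\end{theorem}

The last step takes $O(nK)$ time by banded dynamic programming on $\hat s$ and $\hat t$. For unit costs it takes $\poly(K\log n)$ time, by running the algorithm of~\cite{LV88} with equality tests on compressed strings~\cite{GKPR96}.

\subsection{The Algorithm}

The next lemma replaces hashing. It is proved in Section~\ref{sec:names}.

\begin{lemma}\label{lem:names}
For every prefix-free set $X$ of at most $N$ binary strings of length at most $N$, one can assign distinct names $\name_X(x)$ of $O(\log^2N)$ bits to the strings $x\in X$, so that the following holds. For any two such sets $X$ and $Y$, at most $2|X\triangle Y|\log N$ strings $x\in X\cap Y$ have $\name_X(x)\ne\name_Y(x)$. Given the compacted trie of $X$, all names can be computed in time $|X|\,\poly(\log N)$.
\end{lemma}

Fix $N=O(n\log^2n)$ bounding the number and length of the types in a parse tree. Let $b=\Theta(\log^2n)$ be the length of a name, and let $D=D(b)$ be as in Lemma~\ref{lem:disp}. We use three parameters, all of size $\tO(K)$:
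\begin{itemize}
\item $B=DU(1+4\lceil\log N\rceil)$, which will bound the number of disturbed colors;
\item $R$, the least power of two with $R\ge2(H+5)B$, which is the number of colors;
\item $\Delta=U+8K$, the capacity of a checksum.
\end{itemize}

\paragraph{Encoding.}
Alice builds $\T_s$ and performs the following steps. Bob does the same with $t$.

\smallskip\noindent
\emph{1. Colors.} Let $X_s$ be the set of types in $\T_s$. A node of type $\tau$ receives all the colors in $\Gamma(\name_{X_s}(\tau))$. A node with color $c$ is a \emph{$c$-node}. Color $c$ is \emph{present} in $v$ if the subtree of $v$ contains a $c$-node.

\smallskip\noindent
\emph{2. Heavy nodes.} A node is \emph{heavy} if its subtree contains at least $RD$ distinct types, and \emph{light} otherwise. Distinct types have distinct names, so at least $R/2$ colors are present in a heavy node. Its length is at least $R/(H+1)>2K$.

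The \emph{summary} of a node says whether it is heavy. For a heavy node it also gives the outline of the text. For a light node it gives the whole text, as a grammar with one rule per type, numbered by first occurrence. A summary has $\tO(K)$ bits.

\smallskip\noindent
\emph{3. Records.} For a heavy node $v$, let $X_i(v)$ be the set of level-$i$ types in its subtree, numbered in lexicographic order. Write each type in $X_i(v)$ as a rule of $O(\log^2n)$ bits. For $i=0$ the rule is the letter. For $i>0$ it lists, for each run of children, the length of the run and the number of its type in $X_{i-1}(v)$. Let $Y_i(v)$ be the set of these rules. The \emph{checksum} of $v$ is the list of all $\syn_\Delta(Y_i(v))$.

The \emph{record} of $v$ consists of its checksum and, for each run of children, the length of the run and the summary of one child in it. It depends only on the type of $v$ and has $\tO(K)$ bits. Encode it with a Reed--Solomon code of dimension $B$ and length $R$, whose symbols have $\poly(\log n)$ bits. The encodings of distinct records agree in fewer than $B$ symbols.

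\smallskip\noindent
\emph{4. Tokens.} Let $j_c(v)$ be the number of $c$-nodes that precede $v$ in preorder. For each heavy node $v$ and each color $c$ present in it, form the \emph{$c$-token} of $v$. It contains:
\begin{itemize}
\item the \emph{address} of $v$, which is the pair consisting of its level and $j_c(v)$;
\item the length of $v$, and the start of the first $c$-node in its subtree relative to the start of $v$;
\item whether $v$ is a $c$-node, and for each run of children the number of $c$-nodes in the subtree of one child;
\item symbol number $c$ of the encoded record of $v$.
\end{itemize}
Let $E_c(s)$ be the set of $c$-tokens. They have distinct addresses, since subtrees at one level are disjoint and each token's subtree contains a $c$-node.

The sketch consists of the summary of the root, the set of colors present in the root, and $\syn_U(E_c(s))$ for every $c\in[R]$.

\paragraph{Decoding.}
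For each $c$, the referee runs the decoder of Lemma~\ref{lem:set} to obtain a list $L_c$ of at most $U$ tokens, intended to be $E_c(s)\setminus E_c(t)$. If the decoder fails, the list is empty.

The referee then writes out $\hat s$ from the root down. A light node is written in full from its summary. At a heavy node $v$, the referee holds a set $C(v)$ of colors and a claimed address of $v$ in each of them. At the root these are the colors present, with $j_c=0$. For every $c\in C(v)$, the referee looks in $L_c$ for one token with the claimed address.
\begin{itemize}
\item If at most $B$ tokens are found, the referee writes the outline of $v$.
\item Otherwise the referee \emph{expands} $v$, by decoding its record from the symbols found and then processing its children. For a heavy child $x$, the set $C(x)$ consists of the colors $c$ whose token was found and reports a $c$-node in the subtree of $x$. The value $j_c(x)$ is computed from $j_c(v)$ and the counts in that token.
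\end{itemize}
The string $\hat t$ is obtained symmetrically.

\subsection{The Analysis}

\paragraph{Correctness.}
Fix an alignment $\A$ with at most $K$ edits, and pair nodes accordingly. Call a color \emph{bad} if it belongs to an unpaired node of either tree, or to either name of a type in $X_s\cap X_t$ whose two names differ. All other colors are \emph{good}.

\begin{lemma}\label{lem:good}
At most $B$ colors are bad. If $c$ is good, then two nodes of the same type, in either tree, are both $c$-nodes or neither is. Moreover, the $j$-th $c$-node of $\T_s$ in preorder is paired with the $j$-th $c$-node of $\T_t$.
\end{lemma}
\begin{proof}
A type in $X_s\triangle X_t$ occurs only at unpaired nodes, so $|X_s\triangle X_t|\le U$. By Lemma~\ref{lem:names}, at most $2U\log N$ types have two different names. Thus the bad colors come from at most $U+4U\log N$ names, each with at most $D$ colors. The second statement follows from the definition of a good color. For a good $c$, every $c$-node is paired, and its partner is a $c$-node. Pairing is therefore a bijection between the $c$-nodes of the two trees, and it preserves preorder.
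\end{proof}

\begin{definition}[\textbf{Close Nodes and Twins}]
Heavy nodes $v\in\T_s$ and $v'\in\T_t$ are \emph{close} if they have the same level and length, and their starts differ by at most $K$. They are \emph{twins} if they have the same type, and some node in the subtree of $v$ is paired with the node at the same place in the subtree of $v'$.
\end{definition}

Paired heavy nodes are twins. Twins are close, because $\A$ shifts positions by at most $K$. Since heavy nodes are longer than $2K$, a node is close to at most one node. In particular it has at most one twin.

\begin{lemma}\label{lem:check}
Close nodes with equal checksums have the same type.
\end{lemma}
\begin{proof}
Let $v$ and $v'$ be close. Suppose that a paired node in the subtree of $v$ avoids the first and last $2K$ positions of $v$. Then its partner lies within the interval of $v'$, and hence in the subtree of $v'$. At most $4K$ nodes per level meet those positions. The same holds with $v$ and $v'$ exchanged, so $|X_i(v)\triangle X_i(v')|\le U+8K=\Delta$ for all $i$.

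If the types differ, let $i$ be the lowest level with $X_i(v)\ne X_i(v')$. If $i>0$, the two numberings at level $i-1$ coincide. In all cases, then, two level-$i$ types have equal rules exactly when they are equal. Hence $1\le|Y_i(v)\triangle Y_i(v')|\le\Delta$, and the checksums differ by Lemma~\ref{lem:set}.
\end{proof}

\begin{lemma}\label{lem:twin}
Twins have the same good colors present, and the same tokens in those colors. Their corresponding heavy descendants are also twins.
\end{lemma}
\begin{proof}
Let $x$ and $x'$ be paired nodes at the same place in the subtrees of the twins $v$ and $v'$. Let $c$ be good. By Lemma~\ref{lem:good}, we have $j_c(x)=j_c(x')$, and the $c$-nodes occupy the same places in the two subtrees. Subtracting the $c$-nodes of these subtrees that precede $x$ and $x'$ gives $j_c(v)=j_c(v')$. All other entries of a token depend only on the type and the places of the $c$-nodes, so the tokens agree.

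It also follows that corresponding $c$-nodes of the two subtrees have equal ranks among all $c$-nodes, and so are paired. Every heavy descendant has a good color present, since $R/2>B$. It is therefore a twin of the corresponding descendant.
\end{proof}

\begin{lemma}\label{lem:exposed}
If a heavy node $v\in\T_s$ has no twin, then its $c$-token lies in $E_c(t)$ for fewer than $B$ good colors $c$.
\end{lemma}
\begin{proof}
Suppose that $c$ is good and that $v$ has the same $c$-token as $v'\in\T_t$. The first $c$-nodes in their subtrees both have rank $j_c(v)+1$, so they are paired. They also have the same start relative to $v$ and $v'$. The tokens include the levels and lengths, so $v'$ is close to $v$. Thus $v'$ is the same node for all such colors $c$.

If the records of $v$ and $v'$ were equal, their types would be equal by Lemma~\ref{lem:check}. The two paired $c$-nodes have the same level and relative start, so $v$ and $v'$ would be twins. The records are therefore different, and their encodings agree in fewer than $B$ symbols.
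\end{proof}

\begin{lemma}\label{lem:decode}
The referee expands a visited heavy node exactly when it has no twin, and then recovers its record correctly.
\end{lemma}
\begin{proof}
Let $c$ be good. By Lemma~\ref{lem:twin}, every token in $E_c(s)\triangle E_c(t)$ comes from a heavy node without a twin. Such nodes are unpaired, so there are at most $U$ such tokens. Hence $L_c=E_c(s)\setminus E_c(t)$.

We maintain the following invariant at a visited heavy node $v$ of depth $d$.
\begin{quote}
Every good color in $C(v)$ is present in $v$ and has the correct claimed address. At most $dB$ good colors present in $v$ are missing from $C(v)$.
\end{quote}
It holds at the root. Since addresses are distinct, it implies that a token found in a good color is the token of $v$.

If $v$ has a twin, no token is found in a good color, by Lemma~\ref{lem:twin}. So at most $B$ tokens are found, and $v$ is not expanded.

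If $v$ has no twin, Lemma~\ref{lem:exposed} shows that its token is found in at least
\[
R/2-B-HB-B\ \ge\ 3B
\]
good colors. So $v$ is expanded. The referee has at least $3B$ correct symbols and at most $B$ wrong ones of a codeword of dimension $B$. Reed--Solomon decoding with errors and erasures therefore returns the record.

Tokens found in good colors give correct addresses for the children. A color present in a child is present in $v$, and fewer than $B$ good colors are lost at $v$. Thus the invariant passes to the heavy children.
\end{proof}

By Lemma~\ref{lem:decode}, the string $\hat s$ is obtained from $s$ by replacing each maximal node that has a twin by its outline. The same holds for $\hat t$. The twin $v'$ of such a maximal node $v$ is maximal as well. Indeed, if a proper ancestor of $v'$ had a twin $a$, then Lemma~\ref{lem:twin} and the uniqueness of twins would make $a$ a proper ancestor of $v$. The replaced fragments thus come in pairs with equal texts and starts within $K$. By Lemma~\ref{lem:outline}, $(\hat s,\hat t)$ is equivalent to $(s,t)$.

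\paragraph{Complexities.}
A token has $\poly(\log n)$ bits, so the sketch has $\tO(RU)=\tO(K^2)$ bits.

Every type is a substring of the type of the root. A suffix tree of that string therefore gives the compacted trie of $X_s$, and then all names and colors, in $\tO(n)$ time. There are $\tO(n/K)$ heavy nodes, and their subtrees have total size $\tO(n)$. A record is computed and encoded in time near-linear in $K$ plus the size of the subtree. Each of the $\tO(n)$ tokens is computed by binary searches in the preorder list of the $c$-nodes. The $R$ set sketches take $\tO(n+K^2)=\tO(n)$ time.

The referee expands at most $U$ nodes, and need not scan a long run of heavy children. In each color, the claimed addresses along the run form an increasing arithmetic progression, so each listed token selects at most one child. Only these at most $RU$ children need to be examined. The others form runs of equal outlines, which are stored as powers. Decoding thus takes $\poly(K\log n)$ time. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:names}.

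\subsection{Proof of Lemma~\ref{lem:names}}\label{sec:names}

\paragraph{Proof Idea.}
A leaf of a binary trie is identified by the nodes at which it goes to the smaller side, and there are at most $\log N$ of them. These names are unstable: one insertion can change which side is smaller, and so rename a whole subtree. We repair this by letting each node mark equally many leaves on its two sides.

Assignments that depend only on the current set and change little are studied by Berger et al.~\cite{BKPTW22}. Their bound grows with the logarithm of the universe size, which here is the length of a type.

\paragraph{The Full Proof.}
Consider the binary trie of $X$. For a node $f$, let $m(f)$ be the smaller of the numbers of leaves on its left and right sides. We say that $f$ \emph{claims} the last $m(f)$ leaves of its left side and the first $m(f)$ leaves of its right side. Define
\[
\name_X(x)=\{(d,\,x[d+1]) : \text{the ancestor of $x$ at depth $d$ claims $x$}\}.
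\]

\emph{Names are distinct.} Let $x$ and $y$ branch apart at a node of depth $d$. All leaves on one side of this node are claimed, say on the side of $x$. Then $(d,x[d+1])$ is in the name of $x$. It is not in the name of $y$, since $y[d+1]\ne x[d+1]$.

\emph{Names are short.} Walk from $x$ to the root, and track the rank of $x$ from the right among the leaves of the current subtree. This rank never decreases. If a node claims $x$ on its left side, the rank on arrival is at most the number of leaves on its right side. The rank therefore at least doubles there. This happens at most $\log N$ times. By symmetry, at most $2\log N$ nodes claim $x$, so its name has $O(\log^2N)$ bits. There are at most $2|X|\log N$ claims in total, which gives the running time.

\emph{Names are stable.} Insert a string $x$. Only ancestors of $x$ can change their claims. Let $f$ be an ancestor, and suppose by symmetry that $x$ is on its left side. There are three cases.
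\begin{enumerate}
\item The node $f$ does not claim $x$. Then its left side was already at least as large as its right side. So $m(f)$ is unchanged, and so are the claimed leaves.
\item The node $f$ claims $x$ and $m(f)$ is unchanged. Then exactly one old leaf on the left loses its claim.
\item The node $f$ claims $x$ and $m(f)$ grows by one. Then the whole left side is claimed before and after the insertion, and exactly one old leaf on the right gains a claim.
\end{enumerate}
At most $2\log N$ nodes claim $x$, so at most $2\log N$ old names change. To pass from $X$ to $Y$, delete the strings of $X\setminus Y$ and then insert those of $Y\setminus X$, one at a time. \qed

\section{Lower Bounds}

\subsection{Weighted Edit Distance}

We use the alphabet $\{0,1,\#,\mA,\mB,|\}$. The following edits are \emph{cheap} and cost $1$:
\begin{itemize}
\item inserting or deleting $\#$;
\item a substitution between any two of $0$, $1$ and $\#$;
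\item the substitutions $\mA\leftrightarrow0$, $\mA\leftrightarrow1$ and $\mB\leftrightarrow0$.
\end{itemize}
Every other edit costs $W$. Call this weight function $w$, and call an alignment cheap if all its edits are cheap.

\begin{theorem}\label{thm:lb}
Let $100\le W\le K\le n^{1/4}$. Every randomized sketch that gives an optimal alignment whenever $ed_w(s,t)\le K$ has $\Omega(KW\log n)$ bits. Every randomized sketch that gives only the value $ed_w(s,t)$ on these pairs has $\Omega(K\sqrt W)$ bits.
\end{theorem}

We first isolate the counting argument.

\begin{lemma}\label{lem:count}
Let $Z_{pq}$, for $p,q\in[M]$, be independent and uniform on a set of size $2^h\ge2$. Let the strings $s_1,\dots,s_M,t_1,\dots,t_M$ be functions of $Z$, with $ed_w(s_p,t_q)\le K$ always. Suppose that $Z_{pq}$ is determined by $p$, $q$ and any correct answer for $(s_p,t_q)$. Then the sketch size is $\Omega(Mh)$.
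\end{lemma}
\begin{proof}
Let the sketches have $S$ bits. Let $\Pi$ be the list of all $2M$ sketches, computed with the same random bits $\rho$. Each $Z_{pq}$ can be recovered from $(\Pi,\rho)$ with probability at least $2/3$. Fano's inequality gives $I(Z_{pq};\Pi\mid\rho)\ge h/20$. By independence,
\[
2MS\ \ge\ I(Z;\Pi\mid\rho)\ \ge\ \sum_{p,q}I(Z_{pq};\Pi\mid\rho)\ \ge\ M^2h/20. \qedhere
\]
\end{proof}

\paragraph{The Construction.}
Let $m=\lfloor K/10\rfloor$. A base string consists of $m^2$ blocks $|\,\#^LP_{ij}\#^L$, for $i,j\in[m]$. Each $P_{ij}$ is a binary word with more than $2L$ letters. Fix $g\in\{1,2\}$.

Alice picks a row $i$, and obtains $s$ by changing $g$ zeros to $\mA$ in every block of that row. Bob picks a column $j$, and obtains $t$ by changing $g$ zeros to $\mB$ in every block of that column. Neither changes the first or last $L$ letters of a binary word. We call $(i,j)$ the \emph{crossing block}, and write $P$ and $Q$ for Alice's and Bob's versions of $P_{ij}$.

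\begin{lemma}\label{lem:offset}
Every cheap alignment of $\#^LP\#^L$ with $\#^LQ\#^L$ has an \emph{offset} $d$ with $|d|\le L$, such that it aligns $P[p]$ with $Q[p+d]$ whenever both exist. If all these pairs are matches or cheap substitutions, the least cost of a cheap alignment with offset $d$ is $4|d|$ plus the number of mismatched pairs.
\end{lemma}
\begin{proof}
No letter of $P$ or $Q$ can be inserted or deleted. Since $|P|>2L$, some letter of $P$ is aligned with a letter of $Q$, and this fixes the offset of all the others. Say $d\ge0$. The first $d$ letters of $Q$ must be aligned with leading $\#$'s of the first string, so $d\le L$. At least $d$ leading $\#$'s of the second string must then be inserted. The left end thus costs at least $2d$, and this is attained. The right end is symmetric.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\kappa$ be the least cost of a cheap alignment of the two versions of the crossing block. If $\kappa\le W/2$, then
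\[
ed_w(s,t)=2g(m-1)+\kappa\le K,
\]
and every optimal alignment is cheap and aligns the strings block by block.
\end{lemma}
\begin{proof}
The letter $\mA$ occurs only in $s$, and $\mB$ only in $t$, so all $2gm$ marks must be edited. A cheap edit involves at most one mark, and any other edit at most two. An alignment that is not cheap therefore costs at least $2gm-2+W$.

A cheap alignment matches the letters $|$ in order, so it works block by block. The $2(m-1)$ blocks marked by one party cost exactly $g$ each at best, and unmarked blocks cost nothing. The best cheap alignment thus costs $2g(m-1)+\kappa$. This is less than $2gm-2+W$, and at most $0.4K+0.5K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\emph{Recovering the edits.} Take $g=L=1$, $\ell=\lfloor W/10\rfloor$ and $\lambda=\lfloor n^{1/4}\rfloor$. Let $Z_{ij}$ be a concatenation of $\ell$ independent words of length $\lambda$, each with exactly one $0$ in a uniform position. Set $P_{ij}=001Z_{ij}$. The strings have length $m^2(\ell\lambda+6)\le n$.

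Both parties mark the second letter, so $P=0\mA1Z_{ij}$ and $Q=0\mB1Z_{ij}$. With offset $0$, the mark $\mB$ faces $\mA$. With offset $-1$ it faces $1$. Neither is cheap, so the offset is $1$. This gives $\kappa\le4+2+2\ell\le W/2$.

By Lemma~\ref{lem:cross}, every optimal alignment uses offset $1$ in the crossing block. Its substitutions show where consecutive letters of $1Z_{ij}$ differ, and so determine $Z_{ij}$. Lemma~\ref{lem:count} with $M=m$ and $h=\ell\log\lambda$ gives $\Omega(KW\log n)$.

\smallskip
\emph{Recovering the distance.} Take $g=2$, $r=\lfloor\sqrt{W/100}\rfloor$, $\ell=r^2$ and $L=3\ell$. For $0\le\beta<r$ put $d_\beta=2\ell+\beta r<L$. Each block has its own uniform word $z\in\{0,1\}^\ell$, whose complement we denote by $\bar z$. Positions within words are now numbered from $0$. The word $P_{ij}$ consists of the following parts, with $1^L$ between them and at both ends:
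\begin{itemize}
\item a \emph{switch} $0^{2L+1}$;
\item for each $\beta$, a \emph{gauge} $0\,1^{d_\beta-1}\,0$;
\item a \emph{table} $0^Lz\bar z$.
\end{itemize}
A block has at most $40r\ell$ letters, so the strings have length at most $K^{7/2}\le n$.

Alice picks $i$ and $\alpha\in\{0,\dots,r-1\}$. She marks the middle of the switch and position $\ell+\alpha$ of the table. Bob picks $j$ and $\beta$. He marks the middle of the switch and the last letter of gauge $\beta$.

In the crossing block, the switch excludes offset $0$. Bob's mark in the gauge must face a $0$ within distance $L$, which forces offset $d_\beta$. With this offset both letters $\mB$ face a $0$, so the alignment is cheap. Each of $P$ and $Q$ has at most $13\ell$ letters other than $1$. Hence $\kappa\le4L+26\ell=38\ell\le W/2$.

Since $2\ell\le d_\beta\le L$, the word $z\bar z$ in $Q$ faces the prefix $0^L$ of the table, and the word $z\bar z$ in $P$ faces only ones. The word $z\bar z$ has exactly $\ell$ zeros and $\ell$ ones. So without Alice's mark in the table, the cost at offset $d_\beta$ would depend only on $\beta$. That mark faces $z[\alpha+\beta r]$, and raises the cost by $1-z[\alpha+\beta r]$.

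By Lemma~\ref{lem:cross}, the distance determines this bit of block $(i,j)$. Distinct pairs $((i,\alpha),(j,\beta))$ give distinct independent bits. Lemma~\ref{lem:count} with $M=mr$ and $h=1$ gives $\Omega(K\sqrt W)$.
\end{proof}

\subsection{Embeddings for Unit Costs}

A natural way to build a sketch is to embed strings into Hamming space with some stretch $\gamma$, and to send a syndrome for $\gamma K$ mismatches. The next theorem shows that, deterministically, this gives nothing below $K^2$ up to logarithmic factors. The \emph{mismatch list} of two vectors gives each coordinate where they differ, with both values.

\begin{theorem}\label{thm:emb}
Let $\phi$ map strings of length $K+1$ over $2K+1$ letters to $[\sigma]^M$. Suppose that whenever $ed(s,t)\le K$, the mismatch list of $\phi(s)$ and $\phi(t)$ determines an optimal alignment. Then some two strings at edit distance at most $2$ have images at Hamming distance at least $K/\log(M\sigma^2+1)$.
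\end{theorem}
\begin{proof}
Use the letters $\#$ and $(i,a)$ for $i\in[K]$ and $a\in\{0,1\}$. For $z\in\{0,1\}^K$ put $u_z=(1,z_1)\cdots(K,z_K)$. Let $\psi(s)$ be obtained from $\phi(s)$ by replacing each symbol by its indicator vector. The mismatch list and the difference $\psi(s)-\psi(t)$ determine each other.

Suppose that $z$ and $z'$ differ in $h\ge1$ places. Each of $u_z$ and $u_{z'}$ has $h$ letters absent from the other. So the only optimal alignment of $u_z\#$ with $u_{z'}\#$ makes $h$ substitutions. The same is true of $\#u_z$ and $\#u_{z'}$, with all positions shifted by one. The two answers differ, so
\[
\psi(u_z\#)-\psi(u_{z'}\#)\ \ne\ \psi(\#u_z)-\psi(\#u_{z'}).
\]
Rearranging shows that $z\mapsto\psi(u_z\#)-\psi(\#u_z)$ is injective. Thus the $2^K$ pairs $(u_z\#,\#u_z)$, each at distance at most $2$, have distinct mismatch lists. There are at most $(M\sigma^2+1)^e$ lists with at most $e$ entries, and the bound follows.
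\end{proof}

\section{Concluding Remarks}

For $K\le n^{1/4}$, recovering an optimal weighted alignment from sketches takes $K^2$ bits up to polylogarithmic factors, and randomness saves at most such a factor. We did not optimize the power of $\log n$.

Several questions remain. For unit costs, is there a deterministic sketch of $\tO(K^{2-\epsilon})$ bits, or a randomized one of $\tO(K)$ bits? Can our sketch size be achieved by a deterministic one-pass encoder in small space? Do weights that satisfy the triangle inequality admit almost linear sketches? Finally, when only the value of the weighted distance is wanted, the exponent of $K$ lies between $3/2$ and $2$, and we do not know its value.

\appendix
\section{Missing Proofs in the Preliminaries}\label{app}

\subsection{Proof of Lemma~\ref{lem:parse}}

Consecutive labels $\lambda_j$ and $\lambda_{j+1}$ differ: if they name the same index, then $\tau_j$ and $\tau_{j+1}$ have different bits there. For the same reason consecutive labels $\mu_j$ differ. The labels $\mu_j$ take $O(\log n)$ values. A stretch of them without a local minimum first rises and then falls, so each piece has $O(\log n)$ runs.

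If there is a cut, each piece has at least two runs. The number of nodes therefore at least halves at each level until it is one. A suffix tree of the concatenated types of a level gives its runs and labels in $\tO(n)$ time.

To count unpaired nodes, we maintain for each segment and each level a \emph{core}. This is a possibly empty sequence of consecutive nodes of $\T_s$ that the segment pairs with consecutive nodes of $\T_t$. At level $0$ the core is the whole segment, and each tree has at most $K$ leaves outside the cores.

Split a core of level $i-1$ into runs $\rho_1,\dots,\rho_m$. Only $\rho_1$ and $\rho_m$ can be proper parts of runs of the whole level. For $4\le j\le m-1$, whether there is a cut before $\rho_j$ depends only on the types of $\rho_{j-3},\dots,\rho_{j+1}$. These cuts are thus the same in both trees. The level-$i$ nodes between the first and the last of them are paired, and they form the new core.

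Consider a level-$i$ node outside the new cores. Either its first child is outside the old cores, or it begins at one of five places in an old core: at $\rho_1$, $\rho_2$, $\rho_3$, $\rho_m$, or the last common cut. By induction, each tree has at most $K+5(K+1)i$ level-$i$ nodes outside the cores. Summing over $i\le H$ gives $O(K\log^2n)$. \qed

\subsection{Proof of Lemma~\ref{lem:outline}}

Consider either of the pairs $(s,t)$ and $(\hat s,\hat t)$, and an optimal alignment of cost at most $K$. It has at most $K$ edits. Fix fragments $F_i$ and $F'_i$ whose outline masks some letters, and let $P$ be their head. Measure the coordinates $(p,q)$ of the path from the beginnings of the two fragments. The starts differ by at most $K$, so every point of the path has $|p-q|\le2K$.

We claim that the path contains a point $(p,p)$ with $0\le p\le|P|$. Suppose not. The part of the path in the square $[0,|P|]^2$ is contiguous, and $q-p$ changes by at most one per step. So $q-p$ has constant sign there. By symmetry assume $q>p$.

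Cut the copy of $P$ in the second string into phrases as follows. Its first $2K$ and last $2K$ letters are single phrases, and so are its at most $K$ edited letters. The remaining letters form at most $K+1$ stretches of consecutive matches. Each stretch is matched to letters inside the other copy of $P$, since $|p-q|\le2K$. These letters start earlier, since $p<q$. Hence $z(P)\le4K+K+(K+1)=6K+1$, which contradicts the definition of the head.

Reading the fragments backwards, the same argument gives a point of the path on the diagonal $p=q$ within the tail. Between the two points the diagonal costs $0$, and every other path has an insertion and a deletion. Being optimal, the alignment follows the diagonal there.

Thus the alignment matches every masked position to the corresponding masked position, and none of its edits involves one. The same path therefore has the same edits and the same cost for the other pair of strings. The distance of the other pair is then no larger, and in particular at most $K$. Applying the argument to that pair completes the proof. \qed

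\end{document}
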